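\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\on}{\operatorname}
\newcommand{\kk}{{\bf k}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\krv}{{\mathfrak{krv}}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\D}{{\mathfrak d}}
\newcommand{\gr}{\on{gr}}
\newcommand{\tr}{\on{tr}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Assoc}{{\bf Assoc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Drinfeld generators in nilpotent quotients]
{On the Drinfeld generators of $\grt_1(\kk)$ and the nilpotent quotients of the commutator Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

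\begin{abstract}
Let $\p$ be the commutator of the free Lie algebra on two generators. We describe the image of $\grt_1(\kk)$ in each lower central quotient of $\p$, up to multiplication by a fixed nonzero polynomial. This gives the exact leading term of the Hilbert function of its image in every nilpotent quotient of $\p$. In class two, the answer involves a transposition symmetry, which we prove for the whole Kashiwara--Vergne Lie algebra. In higher class, the pentagon equation is asymptotically no stronger than two of its elementary consequences. We derive the corresponding statements for associators.
\end{abstract}

\maketitle

\section*{Introduction and main results}

\subsection{Results on $\grt_1(\kk)$}

Throughout, $\kk$ is a field of characteristic zero, $\f$ is the free Lie algebra over $\kk$ on $A,B$, and $C=-A-B$. We write $\p^1=\p=[\f,\f]$ and $\p^{j+1}=[\p,\p^j]$. Following \cite{Dr}, $\grt_1(\kk)$ consists of the $\psi\in\p$ with
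\begin{gather}
\psi(B,A)=-\psi(A,B),\label{dual}\\
\psi(A,B)+\psi(B,C)+\psi(C,A)=0,\label{hex}\\
\begin{split}
\psi(t_{12},t_{23}+t_{24})&+\psi(t_{13}+t_{23},t_{34})\\
&=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{split}\label{pent}
\end{gather}
Here the $t_{ij}=t_{ji}$ are subject to $[t_{ij},t_{ik}+t_{jk}]=[t_{ij},t_{kl}]=0$ for distinct indices. By \cite[Prop.~5.7]{Dr}, these equations imply
\begin{equation}\label{spec}
[B,\psi(A,B)]+[C,\psi(A,C)]=0.
\end{equation}
The Lie bracket of $\grt_1(\kk)$ is $\{\psi,\psi'\}=D_\psi\psi'-D_{\psi'}\psi-[\psi,\psi']$, where $D_\psi$ is the derivation $A\mapsto[\psi,A]$, $B\mapsto0$.

We identify $\p/\p^2$ with $\kk[a,b]$ by $\ad(A)^k\ad(B)^l([A,B])\mapsto a^kb^l$. For each odd $n\geq3$, fix a Drinfeld generator, that is, an element $\sigma_n\in\grt_1(\kk)$ of degree $n$ whose class is $((a+b)^n-a^n-b^n)/ab$. Let $\D$ be the Lie subalgebra generated by the $\sigma_n$.

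Enriquez \cite{E} proved that the $\sigma_n$ span the image of $\grt_1(\kk)$ in $\p/\p^2$. It is now known that $\D$ is free \cite{Br} and that $\D=\grt_1(\kk)$ (\cite{O}; see also \cite{W,Hi,ES}). This settles the abstract structure of $\grt_1(\kk)$, but it does not say which elements of $\p/\p^{j+1}$ come from $\grt_1(\kk)$ when $j\geq2$. That question was taken up by Arbesfeld and Enriquez \cite{AE}, who gave a lower bound for $j=2$. We are not aware of a matching upper bound, or of results for $j\geq3$. We answer the question for every $j$, up to a subspace of density zero. The proofs do not use \cite{Br} or \cite{O}.

Let $V_j$ be the space of matrices with rows $v_i=(a_i,b_i,c_i)$, $0\leq i\leq j$, in which every row and every column sums to zero. We write a polynomial on $V_j$ as $F(v_1,\ldots,v_j)$. Since $\p$ is a free Lie algebra, there is an embedding
$$
\p^j/\p^{j+1}\subset\kk[a,b]^{\otimes j}=\kk[V_j],
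$$
which we denote by $h\mapsto\overline h$. Its image consists of the polynomials $F$ {\em of Lie type}. This means that
$$
\wh F=\sum_{\pi\in S_j}F(v_{\pi(1)},\ldots,v_{\pi(j)})\,e_{\pi(1)}\cdots e_{\pi(j)}
$$
takes its values in $\Lie(j)$, the space of multilinear Lie polynomials in $e_1,\ldots,e_j$, which has dimension $(j-1)!$.

Call $\psi\in\p$ {\em special} if $[B,\psi]=[C,u]$ for some $u\in\p$. By (\ref{spec}), the elements of $\grt_1(\kk)$ are special. If $\psi\in\p^j$ is special, then $\overline\psi=c_0P$ for a polynomial $P$ (Lemma \ref{symbol}), which we call the {\em symbol} of $\psi$. If $\psi$ has degree $n$, then $P$ has degree $n-2j-1$. For a space $\mathfrak g$ of special elements, $\gr^j\mathfrak g\subset\kk[V_j]$ denotes the space of symbols of $\mathfrak g\cap\p^j$.

For $j\geq2$, let $T_j$ be the space of all $P\in\kk[V_j]$ such that:
\begin{itemize}
\item[(a)] $P$ is of Lie type;
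\item[(b)] $P$ is invariant under cyclic permutation of the $j+1$ rows;
\item[(c)] exchanging two columns multiplies $P$ by $(-1)^{j+1}$;
\item[(d)] if $j=2$, then $P$ is invariant under transposition of the $3\times3$ matrix.
\end{itemize}
Let $W_j$ be the group generated by the permutations of the rows, those of the columns and, if $j=2$, the transposition. Then $T_j$ is a module over $R_j=\kk[V_j]^{W_j}$. Our main result is the following.

\begin{theorem}\label{main}
For every $j\geq2$ there is a nonzero homogeneous $\delta_j\in R_j$ such that
$$
\delta_jT_j\subset\gr^j\D\subset\gr^j\grt_1(\kk)\subset T_j .
$$
As $n\to\infty$, the degree $n$ part of the image of $\grt_1(\kk)$ in $\p/\p^{j+1}$ has dimension
\begin{equation}\label{dim}
\frac{n^3}{432}+O(n^2)\quad(j=2),\qquad
\frac{n^{2j-1}}{6j(j+1)\,(2j-1)!}+O(n^{2j-2})\quad(j\geq3).
\end{equation}
\end{theorem}

\begin{remark}
The theorem does not give the exact dimension in each degree, and $\delta_j$ cannot simply be omitted. For instance, $a_1b_2-a_2b_1\in T_2$ would be the symbol of an element of degree $7$, whereas $\grt_1(\kk)$ is spanned in that degree by $\sigma_7\notin\p^2$. We leave open the description of $T_j/\gr^j\grt_1(\kk)$.
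\end{remark}

\subsection{Results on larger Lie algebras}

The upper bound in Theorem \ref{main} holds under weaker hypotheses than (\ref{dual})--(\ref{pent}). An associative polynomial $X$ in $A,B$ without constant term can be written uniquely as $X=X_AA+X_BB$. Let $\tr$ be the projection to cyclic words. For a special $\psi$, let $u$ be as above and put $u'=u+\psi$, so that $[A,u]+[B,u']=0$. Let $\krv_2(\kk)$ be the span of the homogeneous special $\psi$ such that
\begin{equation}\label{kv}
\tr(u_AA+u'_BB)=\kappa\,\tr\big((A+B)^n-A^n-B^n\big)
\end{equation}
for some $\kappa\in\kk$, where $n=\deg\psi$. The map $\psi\mapsto(u,u')$ identifies this space with the part of degree $\geq2$ of the Kashiwara--Vergne Lie algebra of Alekseev and Torossian. It contains $\grt_1(\kk)$ by \cite[Thm.~4.1]{AT}, and the double shuffle Lie algebra lies between the two \cite{F,S2,EF}. The three are conjectured to coincide, which is known up to degree $29$ \cite{NW}.

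\begin{theorem}\label{upper}
1) Every $\psi\in\krv_2(\kk)$ is the sum of a linear combination of the $\sigma_n$ and of an element of $\p^2$ whose symbol lies in $T_2$.

2) If $j\geq3$ and $\psi\in\p^j$ satisfies (\ref{dual}) and (\ref{spec}), then its symbol lies in $T_j$.
\end{theorem}

The new content of 1) is the assertion on the symbol; the congruence modulo $\p^2$ is known from \cite{E,AT}.

Theorems \ref{main} and \ref{upper} show that the images of $\grt_1(\kk)$, of the double shuffle Lie algebra and of $\krv_2(\kk)$ in $\p/[\p,[\p,\p]]$ all have dimension $n^3/432+O(n^2)$ in degree $n$. For $j\geq3$, they show that (\ref{dim}) also holds for the space of all solutions of (\ref{dual}) and (\ref{spec}). So the pentagon equation, which cuts the image in $\p/\p^2$ down to dimension $\leq1$ in each degree, does not affect the leading term in class $\geq3$. For $j\geq3$ we do not know whether (c) holds on all of $\krv_2(\kk)$; see Remark \ref{six}.

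\subsection{Associators}

Let $\Assoc_\lambda(\kk)$ be the set of Drinfeld associators with parameter $\lambda\in\kk^\times$. Their logarithms lie in the degree completion $\wh\p$ of $\p$. It is shown in \cite{E}, where the result is also attributed to Deligne and Terasoma, that each associator $\Phi$ has a series $\Gamma_\Phi$ such that the abelianization of $1+\Phi_BB$ is
$$
E_\Phi(a,b)=\frac{\Gamma_\Phi(a+b)}{\Gamma_\Phi(a)\Gamma_\Phi(b)} .
$$
This determines $\log\Phi$ modulo $\wh\p^{\,2}$. The next statement describes the freedom that remains at each further step.

\begin{corollary}\label{assoc}
Let $j\geq2$ and $\Phi\in\Assoc_\lambda(\kk)$. If $\Phi'\in\Assoc_\lambda(\kk)$ and $\log\Phi'-\log\Phi\in\wh\p^{\,j}$, then the class of this difference modulo $\wh\p^{\,j+1}$ is
$$
c_0\,E_\Phi(-a_0,-b_0)\,P,
$$
where $P$ lies in the degree completion of $T_j$. Every $P$ in the completion of $\delta_jT_j$ arises in this way.
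\end{corollary}

In particular, two associators with the same $\lambda$ and the same $\Gamma$-function differ modulo $\wh\p^{\,3}$ by a series with the symmetry (d).

\subsection*{Sources of the method}
Lemma \ref{bracket}, and the idea of using it to obtain a module structure, are due to \cite{AE}. Symmetry (d) is the counterpart of the Thomae--Dixon transformations of ${}_3F_2(1)$ \cite{Di}. Our proof of it is modelled on Katz's middle convolution \cite{K}, and uses operators dual to the harmonic product, whose link with (\ref{kv}) goes back to \cite{S1}. Lemma \ref{conductor} is inspired by Pragacz's description of the ring of odd power sums \cite{P}. Proposition \ref{span} is analogous to the generation of trees by tripods in the theory of the Johnson homomorphism (see \cite{Ha}).

\section{Proof of Theorem \ref{upper}}

The operators $\ad A$, $\ad B$, $\ad C$ act on $\p^j/\p^{j+1}$ as multiplication by $-a_0$, $-b_0$, $-c_0$. In particular they are injective. The automorphism of $\f$ exchanging two of $A,B,C$ sends $[A,B]$ to $-[A,B]$. So it acts on $\p^j/\p^{j+1}$ as $(-1)^j$ times the exchange of the corresponding columns.

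\begin{lemma}\label{symbol}
Let $j\geq1$ and let $\psi\in\p^j$ be special. Then $u$ is unique, $u,u'\in\p^j$, and there is a unique $P\in\kk[V_j]$ with
$$
\overline\psi=c_0P,\qquad\overline u=b_0P,\qquad\overline{u'}=-a_0P .
$$
It satisfies (a) and (b). If $\psi$ satisfies (\ref{dual}) and (\ref{spec}), then $P$ also satisfies (c).
\end{lemma}

{\em Proof.} The injectivity of $\ad C$ on each $\p^i/\p^{i+1}$ shows that $u$ is unique and lies in $\p^j$. We have $b_0\overline\psi=c_0\overline u$, and $b_0,c_0$ are coprime. This gives $P$. As $c_0$ is symmetric in $v_1,\ldots,v_j$ and $c_0P$ is of Lie type, $P$ is of Lie type.

Choose $h\in\p^j$ with $\overline h=P$. Then $u=-[B,h]+r$ and $u'=[A,h]+r'$ with $r,r'\in\p^{j+1}$. The relation $[A,u]+[B,u']=0$ becomes
$$
[[A,B],h]=[A,r]+[B,r'] .
$$
Take classes in $\p^{j+1}/\p^{j+2}$, and evaluate them at $j+1$ vectors $v_0,\ldots,v_j$ with sum zero. The right side vanishes, and the left side gives $P(v_1,\ldots,v_j)-P(v_0,\ldots,v_{j-1})$. This proves (b).

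Let $P^{ab}$ and $P^{bc}$ be obtained from $P$ by exchanging the indicated columns. Equation (\ref{dual}) gives $(-1)^jc_0P^{ab}=-c_0P$. Equation (\ref{spec}) says that $u=-\psi(A,C)$, and so gives $b_0P=-(-1)^jb_0P^{bc}$. This proves (c). \hfill\qed\medskip

Part 2) of the theorem follows. We turn to part 1).

\begin{lemma}\label{levelone}
Let $\psi\in\krv_2(\kk)$ be homogeneous of degree $n$. If $n$ is even, then $\psi\in\p^2$. If $n$ is odd, then $\psi\in\kk\sigma_n+\p^2$. If $\psi\in\p^2$, then $\kappa=0$ in (\ref{kv}).
\end{lemma}

{\em Proof.} Let $h\in\p$ have class $\overline h\in\kk[a,b]$. Induction on the number of brackets shows that the abelianizations of $h_BB$ and $h_AA$ are $ab\,\overline h$ and $-ab\,\overline h$. So the abelianization of (\ref{kv}) is
$$
ab\,\overline\psi=\kappa\big((a+b)^n-a^n-b^n\big).
$$
It remains to treat even $n$. By (b) for $j=1$, the symbol of $\psi$ is an even polynomial. Its degree $n-3$ is odd, so it vanishes. \hfill\qed\medskip

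For the rest of this section, $\psi\in\krv_2(\kk)\cap\p^2$ is homogeneous of degree $n$, with symbol $P\in\kk[V_2]$. We must prove (c) and (d). Set
$$
H=\frac1{n+1}\tr(Au+Bu').
$$
Since $Au+Bu'=uA+u'B$, this polynomial is invariant under cyclic rotation of words. Therefore the cyclic derivatives of $H$ with respect to $A$ and $B$ are $u$ and $u'$.

Every word of $H$ contains at least two letters $B$. We may therefore regard $H$ as a combination of cyclic words in the free letters $Y_m=A^mB$, $m\geq0$. Put
$$
Y(t)=1-\sum_{m\geq0}Y_mt^{-m-1}.
$$
Let $\Lambda$ be a commutative $\kk$-algebra. For any series $Y\in1+t^{-1}\on{Mat}_d(\Lambda)[[t^{-1}]]$, substituting its coefficients and taking the matrix trace defines $H(Y)\in\Lambda$.

\begin{lemma}\label{twist}
We have $H(gY)=H(Y)$ for every scalar series $g\in1+t^{-1}\Lambda[[t^{-1}]]$. In particular, $H$ vanishes on diagonal series.
\end{lemma}

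{\em Proof.} Define derivations $\partial$ and $L_s$ ($s\geq1$) of $\kk\langle Y_0,Y_1,\ldots\rangle$ by
$$
\partial Y(t)=-\frac{d}{dt}Y(t),\qquad L_sY(t)=t^{-s}Y(t).
$$
They act on cyclic words, and $[\partial,L_s]=-sL_{s+1}$.

We have $\partial Y_m=mY_{m-1}$, so $\partial$ is the sum of all deletions of one letter $A$. Hence $\partial H=\tr(u)=0$, because $u$ is a sum of commutators.

Let $\Delta_A$ be the operator which contracts $AA$ to $A$, summed over all cyclically adjacent pairs, and define $\Delta_B$ likewise. As $u,u'$ are the cyclic derivatives of $H$, the left side of (\ref{kv}) is $\Delta_AH+\Delta_BH$. It vanishes by Lemma \ref{levelone}.

Consider a cyclic word in at least two letters $Y_m$. The operator $\Delta_A$ replaces each $Y_m$ with $m\geq1$ in turn by $(m-1)Y_{m-1}$, and $\Delta_B$ deletes each $Y_0$ in turn. On the other hand, $L_1Y_m=Y_{m-1}$ for $m\geq1$, and $L_1Y_0=-1$. So $L_1=\partial-\Delta_A-\Delta_B$ on such words, and $L_1H=0$. The commutation relation now gives $L_sH=0$ for all $s$.

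If $g=\exp(\sum g_st^{-s})$, the substitution $Y\mapsto gY$ is $\exp(\sum g_sL_s)$, so it fixes $H$. For $d=1$ we get $H(g)=H(1)=0$. The last assertion follows by additivity of the trace. \hfill\qed\medskip

\begin{proposition}\label{dixon}
$P$ satisfies (c) and (d).
\end{proposition}

{\em Proof.} Let $\Lambda=\kk[x_1,x_2,x_3,z_1,z_3,\eps,\eps']/(\eps^2,\eps'^2)$ and $\beta_i=z_i-x_i$. We compute in two ways the value of $H$ at
$$
A=\begin{pmatrix}x_1&0&\eps\\1&x_2&0\\0&\eps'&x_3\end{pmatrix},\qquad
B=\begin{pmatrix}\beta_1&0&0\\0&0&0\\0&0&\beta_3\end{pmatrix}.
$$

First, the second column of $A^mB$ is zero. So this value is $H(Y)$, where $Y$ is the $2\times2$ submatrix of $1-(t-A)^{-1}B$ in rows and columns $1,3$. Up to multiples of $\eps\eps'$ on the diagonal,
$$
Y=\begin{pmatrix}
\dfrac{t-z_1}{t-x_1}&\dfrac{-\eps\beta_3}{(t-x_1)(t-x_3)}\\[3mm]
\dfrac{-\eps'\beta_1}{(t-x_1)(t-x_2)(t-x_3)}&\dfrac{t-z_3}{t-x_3}
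\end{pmatrix}.
$$
Take $g=(t-x_3)/(t-z_3)$ and put $N=(t-x_1)(t-z_3)$. With the same convention,
$$
gY=\begin{pmatrix}
(t-z_1)(t-x_3)/N&-\eps\beta_3/N\\
-\eps'\beta_1/((t-x_2)N)&1
\end{pmatrix}.
$$
Expand the traces in $H(gY)$. The terms involving only diagonal entries sum to zero, by Lemma \ref{twist}. Every other nonzero term involves each off-diagonal position exactly once, so it is unaffected by the omitted multiples of $\eps\eps'$. Therefore
$$
H(A,B)=H(gY)=\eps\eps'\beta_1\beta_3\,K,
$$
where $K$ is a polynomial in $x_2$ and in the coefficients of $N$ and $(t-z_1)(t-x_3)$. In particular, $K$ is invariant under $x_1\leftrightarrow z_3$.

Second, let $A_0$ be the matrix $A$ with $\eps=0$. The pair $(A_0,B)$ is lower triangular, so $H(A_0,B)=0$. As $u$ is the cyclic derivative of $H$, we get $H(A,B)=\eps\,u(A_0,B)_{31}$.

Put $\chi_1=(x_1,\beta_1,-z_1)$, $\chi_2=(x_2,0,-x_2)$ and $\chi_3=(x_3,\beta_3,-z_3)$. An element $h\in\p$ evaluates at $(A_0,B)$ to a strictly lower triangular matrix, whose $(i+1,i)$ entry is $\overline h(\chi_{i+1}-\chi_i)\,[A_0,B]_{i+1,i}$. Elements of $\p^3$ evaluate to zero. As $u\in\p^2$, it follows that
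$$
u(A_0,B)_{31}=\overline u(\chi_3-\chi_2,\chi_2-\chi_1)\,[A_0,B]_{32}\,[A_0,B]_{21}
=-\eps'\beta_1\beta_3\,b_0\,P(M),
$$
where
$$
M=\begin{pmatrix}a_0&b_0&c_0\\a_1&b_1&c_1\\a_2&b_2&c_2\end{pmatrix}
=\begin{pmatrix}
x_1-x_3&z_1+x_3-x_1-z_3&z_3-z_1\\
x_3-x_2&z_3-x_3&x_2-z_3\\
x_2-x_1&x_1-z_1&z_1-x_2
\end{pmatrix}.
$$
Hence $K=-b_0P(M)$. This parametrization covers $V_2$. The exchange $x_1\leftrightarrow z_3$ fixes $b_0$ and sends $M$ to $sM^Ts$, where $s$ is the permutation matrix exchanging the first two indices. We conclude that
$$
P(sM^Ts)=P(M).
$$

By (a) and (b), $P$ is alternating in the rows. For a permutation matrix $\pi$, we thus have
$$
P(M\pi)=P(s\pi^TM^Ts)=\on{sgn}(\pi)P(sM^Ts)=\on{sgn}(\pi)P(M),
$$
which is (c). Then $P(M^T)=P(sM^Ts)=P(M)$, which is (d). \hfill\qed\medskip

Lemmas \ref{symbol} and \ref{levelone} and Proposition \ref{dixon} prove Theorem \ref{upper}. \hfill\qed

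\section{Proof of Theorem \ref{main}}

Theorem \ref{upper} gives $\gr^j\grt_1(\kk)\subset T_j$. It remains to construct enough elements of $\gr^j\D$.

For a row $v=(a,b,c)$, put $w(v)=abc$. For $P\in\kk[V_j]$ and $Q\in\kk[V_l]$, define $P\circ Q\in\kk[V_{j+l-1}]$ by
$$
P\circ Q=\sum_{i=1}^{j}w(U_i)\,Q(v_i,\ldots,v_{i+l-1})\,
P(v_1,\ldots,v_{i-1},U_i,v_{i+l},\ldots,v_{j+l-1}),
$$
where $U_i=v_i+\cdots+v_{i+l-1}$. Let $p_n\in\kk[V_j]$ be the sum of the $n$th powers of all the entries of the matrix.

\begin{lemma}[cf.\ {\cite[Prop.~2.2, Lemma 3.1]{AE}}]\label{bracket}
Let $\psi\in\p^j$ and $\psi'\in\p^l$ be elements of $\grt_1(\kk)$ with symbols $P$ and $Q$. Then $\{\psi,\psi'\}$ lies in $\p^{j+l-1}$ and has symbol $P\circ Q-Q\circ P$. In particular, $\{\sigma_n,\psi'\}\in\p^l$ has symbol $-p_nQ$.
\end{lemma}

{\em Proof.} The derivation $D_{\psi'}$ maps $\f$ into $\p^l$, hence $\p^i$ into $\p^{i+l-1}$. It induces a derivation of $\bigoplus_i\p^i/\p^{i+1}$. The induced derivation commutes with $\ad A$ and $\ad B$, because $\ad[\psi',A]$ maps $\p^i$ into $\p^{i+l}$. It sends the class of $[A,B]$ to that of $[B,[A,\psi']]$, which is $a_0b_0c_0Q=-w(v_1+\cdots+v_l)Q$.

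By the Leibniz rule, the class of $D_{\psi'}\psi$ is therefore $-c_0\,P\circ Q$. Likewise, that of $D_\psi\psi'$ is $-c_0\,Q\circ P$. Since $[\psi,\psi']\in\p^{j+l}$, the first assertion follows.

The symbol $P$ of $\sigma_n$ satisfies $w(v)P(v)=a^n+b^n+c^n$. So
$$
P\circ Q=-(a_0^n+b_0^n+c_0^n)Q,\qquad Q\circ P=\sum_{i=1}^l(a_i^n+b_i^n+c_i^n)Q,
$$
which gives the second assertion. \hfill\qed\medskip

Thus $\gr^j\D$ is a module over the algebra $\mathcal A_j=\kk[p_3,p_5,p_7,\ldots]\subset\kk[V_j]$.

\begin{lemma}\label{tau}
The bracket $\{\sigma_3,\sigma_5\}$ lies in $\p^2$, and its symbol $\tau\in\kk[V_2]$ is nonzero.
\end{lemma}

{\em Proof.} The polynomial $p_3$ vanishes on $V_1$, so Lemma \ref{bracket} gives the first assertion. Put $B_m=\ad(A)^m(B)$. The part of $\sigma_n$ of degree $1$ in $B$ is $nB_{n-1}$. The derivation $D_\psi-\ad\psi$ kills $A$ and sends $B$ to $[B,\psi]$, so
\begin{align*}
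\{B_2,B_4\}&=\ad(A)^4([B_0,B_2])-\ad(A)^2([B_0,B_4])+[B_2,B_4]\\
&=2[B_1,B_5]+5[B_2,B_4]\neq0 .
\end{align*}
Hence $\{\sigma_3,\sigma_5\}$ has a nonzero part of degree $2$ in $B$, and does not lie in $\p^3$. \hfill\qed\medskip

The algebra $\mathcal A_j$ involves only odd power sums. Nevertheless, it is almost all of $R_j$.

\begin{lemma}\label{conductor}
Let $j\geq2$. The entries of the matrix are nonzero, pairwise nonproportional linear forms on $V_j$. There is a nonzero homogeneous $\delta'\in R_j$ such that $\delta'R_j\subset\mathcal A_j$.
\end{lemma}

{\em Proof.} Denote the entries by $\xi_1,\ldots,\xi_m$, where $m=3(j+1)$. The linear relations among them are those whose coefficient at position $(i,k)$ has the form $\rho_i+\gamma_k$. Consider a nonzero relation. If $\gamma$ is not constant, every row contains a nonzero coefficient. If $\gamma$ is constant, some row contains three. In both cases at least three entries are involved, which proves the first assertion.

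For nonnegative integers $\mu_1,\ldots,\mu_m$, the product formula for determinants gives
$$
\det\big(p_{2\mu_r+2s-1}\big)_{1\leq r,s\leq m}
=\xi_1\cdots\xi_m\,\Delta\,\det\big(\xi_t^{2\mu_r}\big)_{r,t},
\qquad\Delta=\prod_{s<t}(\xi_t^2-\xi_s^2).
$$
The left side lies in $\mathcal A_j$, since $p_1=0$. The product of $\Delta$ with any symmetric polynomial in the $\xi_t^2$ is a linear combination of the determinants $\det(\xi_t^{2\mu_r})$. So the nonzero polynomial $\theta=\xi_1\cdots\xi_m\Delta^2$ satisfies $\theta\,\kk[p_2,p_4,\ldots]\subset\mathcal A_j$. Multiplying by $\mathcal A_j$, we obtain
$$
\theta\,\mathcal B\subset\mathcal A_j,\qquad\text{where }\mathcal B=\kk[p_2,p_3,p_4,\ldots]\subset R_j .
$$

The algebra $\mathcal B$ is generated by the coefficients of $\prod_t(X-\xi_t)$. Hence $R_j$ is a finite $\mathcal B$-module, and $\kk(V_j)$ is a Galois extension of $\on{Frac}\mathcal B$. An element of the Galois group permutes the entries and preserves their linear relations.

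If $\rho_i+\gamma_k$ takes only the values $0$ and $1$, then $\rho$ or $\gamma$ is constant, since otherwise it would take three values. So the minimal nonempty sets of entries with sum zero are the rows and the columns, and the Galois group permutes these sets. Two distinct such sets are disjoint exactly when both are rows or both are columns. The two families are therefore preserved or exchanged, and they can be exchanged only if $j=2$. It follows that the Galois group is $W_j$, so $\on{Frac}\mathcal B=\on{Frac}R_j$.

By finiteness, $\theta'R_j\subset\mathcal B$ for some nonzero $\theta'\in\mathcal B$. Then $\theta\theta'R_j\subset\mathcal A_j$. As $\mathcal A_j$ is graded, any nonzero homogeneous component of $\theta\theta'$ can be taken as $\delta'$. \hfill\qed\medskip

\begin{proposition}\label{span}
Let $j\geq2$ and $K=\kk(V_j)$. The vectors $\wh P$, for $P\in\gr^j\D$, span $\Lie(j)\otimes K$ over $K$.
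\end{proposition}

{\em Proof.} The assertion says that some minor is a nonzero polynomial. So it implies the same spanning property at any point of $V_j$ whose $2j$ coordinates are algebraically independent over $\kk$.

We argue by induction on $j$. The case $j=2$ is Lemma \ref{tau}. Let $j\geq3$, and regard $(v_0,\ldots,v_j)$ as a $K$-point of $V_j$. For $0\leq i<l\leq j$, let $M_{il}$ be the $K$-point of $V_2$ with rows $-v_i-v_l$, $v_i$, $v_l$. Then
$$
p_3(M_{il})=3\big(w(v_i)+w(v_l)-w(v_i+v_l)\big).
$$

These elements of $K$ are pairwise distinct. Indeed, given two different pairs $\{i,l\}$ and $\{i',l'\}$, choose $k\in\{i',l'\}$ outside $\{i,l\}$ and set $v_k=0$. Then $p_3(M_{i'l'})$ becomes zero. Since $j\geq3$, the rows $v_i$ and $v_l$ remain independent, so $p_3(M_{il})$ does not become zero.

By Lemmas \ref{bracket} and \ref{tau}, the polynomial
$$
Q=\tau\prod_{(i,l)\neq(1,2)}\big(p_3-p_3(M_{il})\big)
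$$
belongs to $(\gr^2\D)\otimes K$. It is alternating in the rows. It is nonzero at $M_{12}$ and vanishes at every other $M_{il}$.

Let $P\in\gr^{j-1}\D$. By Lemma \ref{bracket}, $F=P\circ Q-Q\circ P$ lies in $(\gr^j\D)\otimes K$. Evaluate $F$ at a reordering of $v_1,\ldots,v_j$. In $Q\circ P$, the polynomial $Q$ is evaluated at matrices having $v_0$ and some $v_l$ among their rows, so these terms vanish. In $P\circ Q$, the only term that can survive is one in which $Q$ is evaluated at $(v_1,v_2)$ or $(v_2,v_1)$. Therefore
$$
\wh F(v_1,\ldots,v_j)=w(v_1+v_2)\,Q(v_1,v_2)\,\wh P(v_1+v_2,v_3,\ldots,v_j),
$$
where the letters of $\wh P$ are replaced by $[e_1,e_2],e_3,\ldots,e_j$.

The scalar factor is nonzero, and the point $(v_1+v_2,v_3,\ldots,v_j)$ has algebraically independent coordinates. By induction, our span contains every multilinear Lie polynomial in $[e_1,e_2],e_3,\ldots,e_j$. The same argument applies to any pair of indices in $\{1,\ldots,j\}$. Every multilinear Lie monomial contains some bracket $[e_i,e_l]$, so the proposition follows. \hfill\qed\medskip

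{\em End of proof of Theorem \ref{main}.} Put $r=(j-1)!$. Choose homogeneous $P_1,\ldots,P_r\in\gr^j\D$ such that the $\wh P_i$ form a basis of $\Lie(j)\otimes K$. For $P\in T_j$, there are unique $f_i\in K$ with $\wh P=\sum f_i\wh P_i$.

Let $\gamma\in W_j$. By (b), (c) and (d), there are a sign and a permutation $\pi$ of $v_1,\ldots,v_j$ such that $F(\gamma M)=\pm F(\pi M)$ for all $F\in T_j$. So the equation defining the $f_i$ is equivalent to the system
$$
P(\gamma M)=\sum_if_i(M)\,P_i(\gamma M)\qquad(\gamma\in W_j).
$$
This system is stable under $W_j$. By uniqueness, $f_i\in K^{W_j}=\on{Frac}R_j$.

The graded $R_j$-module $T_j$ is finitely generated, being a submodule of $\kk[V_j]$. So some nonzero homogeneous $\delta''\in R_j$ satisfies $\delta''T_j\subset\bigoplus_iR_jP_i$. With Lemma \ref{conductor}, this gives
\begin{equation}\label{chain}
\delta'\delta''T_j\subset\bigoplus_i\delta'R_jP_i\subset\gr^j\D\subset\gr^j\grt_1(\kk)\subset T_j\subset\bigoplus_i\frac1{\delta''}R_jP_i .
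\end{equation}
We may thus take $\delta_j=\delta'\delta''$.

Since the entries are pairwise nonproportional, no element of $W_j$ other than $1$ acts on $V_j$ as a scalar. Molien's formula then shows that the degree $d$ part of $R_j$ has dimension
$$
\frac{d^{2j-1}}{|W_j|\,(2j-1)!}+O(d^{2j-2}).
$$
By (\ref{chain}), the degree $d$ part of $\gr^j\grt_1(\kk)$ has $(j-1)!$ times this dimension, with the same error term. We have $d=n-2j-1$, $|W_2|=72$, and $|W_j|=6(j+1)!$ for $j\geq3$. The quotients $\p^i/\p^{i+1}$ with $i<j$ contribute only $O(n^{2j-3})$. This proves (\ref{dim}). \hfill\qed

\begin{remark}\label{six}
Apply the last argument with $S_{j+1}$ in place of $W_j$. It shows that the polynomials satisfying (a) and (b) form a module of rank $(j-1)!$ over $\kk[V_j]^{S_{j+1}}$. By Lemma \ref{symbol}, for $j\geq3$ the image of $\krv_2(\kk)$ in $\p/\p^{j+1}$ therefore has dimension at most $6+o(1)$ times that of $\grt_1(\kk)$ in degree $n$.
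\end{remark}

\section{Proof of Corollary \ref{assoc}}

By \cite[Prop.~5.5]{Dr}, the group $\on{GRT}_1(\kk)$ acts simply transitively on $\Assoc_\lambda(\kk)$. So each $\Phi'\in\Assoc_\lambda(\kk)$ is $\Phi*\exp(\psi)$ for a unique $\psi$ in the degree completion of $\grt_1(\kk)$. As in \cite[\S2]{E}, the series $\Phi_t=\Phi*\exp(t\psi)$ satisfies
$$
\frac{d\Phi_t}{dt}=\Phi_t\psi+D_\psi\Phi_t .
$$
Put $\varphi_t=\log\Phi_t$, and let $\alpha_t\in\kk[[a,b]]$ be its class modulo $\wh\p^{\,2}$. The abelianizations of $(\Phi_t)_BB$ and $(\varphi_t)_BB$ agree, so $E_\Phi=1+ab\,\alpha_0$.

Suppose that $\psi\in\wh\p^{\,i}$. Then $d\varphi_t/dt\equiv\psi+D_\psi\varphi_t$ modulo $\wh\p^{\,i+1}$. By the computation in the proof of Lemma \ref{bracket}, $d\varphi_t/dt$ lies in $\wh\p^{\,i}$ and has class
$$
\big(1+a_0b_0\,\alpha_t(-a_0,-b_0)\big)\,\overline\psi .
$$
If $i=1$, this gives $1+ab\,\alpha_1=E_\Phi\exp(ab\,\overline\psi)$. If $i\geq2$, then $\alpha_t$ is constant, and $\varphi_1-\varphi_0$ has class $E_\Phi(-a_0,-b_0)\,\overline\psi$. In both cases, $\varphi_1-\varphi_0$ lies in $\wh\p^{\,i}$, and it lies in $\wh\p^{\,i+1}$ if and only if $\psi$ does.

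It follows that $\log\Phi'-\log\Phi\in\wh\p^{\,j}$ if and only if $\psi\in\wh\p^{\,j}$. The class of this difference is then $c_0E_\Phi(-a_0,-b_0)P$, where $P$ is the symbol of $\psi$. Applying Theorem \ref{main} in each degree gives both assertions. \hfill\qed

\end{document}
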